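\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Rub}{R_{\mathrm{ub}}}
\newcommand{\Rlb}{R_{\mathrm{lb}}}
\newcommand{\Rlin}{R^*_{\mathrm{lin}}}

\begin{document}
\title{Asymptotically Optimal Linear Codes\\ for Multi-access Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-access coded caching, a server with $N$ files broadcasts to $K$ users, each of which reads $L\ge2$ consecutive caches of size $M$ on a ring. For general $L$, the optimal rate has been known only up to a factor of two, even under uncoded placement. We characterize it for large systems, over all linear placement policies and all delivery policies, whenever $M\ge N/(5L-6)$. As $N,K\to\infty$, the optimal rate tends to
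\[
\frac NM-\frac12-\sqrt{(L-1)\Big(\frac{2N}{M}-L\Big)+\frac14}
\]
at $2L-3$ corner points, and exceeds this value by at most $1/(8L)$ in the rest of the range. For all smaller memory ratios, our bounds differ by a factor of at most $8/7$. The scheme uses coded placement and broadcasts formal derivatives of the files. It needs only $K\ge N/M$. For $L\ge K/2$ with $L$ and $M$ large, it is within $7.2\%$ of the optimum over all schemes, linear or not.
\end{abstract}

\section{Introduction}\label{sec:intro}
Coded caching \cite{MN} lowers the load on a broadcast link by storing content near the users before their requests are known. In the original setup, a server has $N$ files and each of $K$ users owns a cache that can hold $M$ files. The scheme of \cite{MN} is optimal under uncoded placement when $N\ge K$ \cite{WTP,YMA1}, and the unrestricted optimum is known within a factor of about two \cite{YMA2}.

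In the multi-access coded caching (MACC) problem of \cite{HKD}, the $K$ caches lie on a ring and each user reads $L$ consecutive ones. Neighboring users then share most of their side information, which limits the multicasting gain. The bounds in \cite{HKD} differ by a factor proportional to $L$, and a line of work \cite{RK1,SPE,SR,CWLZC,RK2} has lowered the achievable rate. Our starting point is the paper of Reddy and Karamchandani \cite{RK2}. It splits the delivery phase into structured index coding problems, comes within $5/4$ of the best uncoded placement for $L\ge K/2$, and asks for simpler achievable rates and stronger lower bounds for general $L$.

Recently, Wan, Wei, Cheng and Caire \cite{WWCC} found the best delivery for the placement used in \cite{RK1,CWLZC,RK2}. For $N\ge K$ and an integer $t=KM/N\le K/L$, its rate is
\begin{equation}\label{eq:wwcc}
R_{\mathrm{WWCC}}=\frac{(K-tL)(K-tL+t)}{K(t+1)}.
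\end{equation}
They also showed that, under uncoded placement, their scheme is within a factor of two of optimal, and is optimal for $M\le N/K$. Coded placement has been used for small caches in \cite{NR2,CLK}, and \cite{NR1} gives lower bounds for arbitrary placement. The point $K-tL=1$ is settled in \cite{SPE}, and very large caches with $L=K-2$ in \cite{VRJ}. To our knowledge, apart from special values of $L$, exact results have been confined to the two ends of the memory range.

We optimize over all linear placement policies, including those that code across files, and put no restriction on delivery. Our contributions are the following.
\begin{enumerate}
\item We give a scheme for every $M\ge N/K$ whose rate depends only on $L$ and $N/M$. In large systems it improves on \eqref{eq:wwcc} by a factor of up to two.
\item We prove a lower bound for linear placement as $N,K\to\infty$. For $M\ge N/(5L-6)$, it meets our scheme at every corner point and is within an additive $1/(8L)$ elsewhere. For large $L$, this covers four fifths of the memory range $[0,N/L]$.
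\item In the remaining range we do not find the optimal rate, but the two bounds differ by a factor of at most $8/7$.
\item For finite systems, we compare our rate with the optimum over all schemes. For $L\ge K/2$ with $L$ and $M$ large, the ratio is below $1.072$.
\end{enumerate}

Sections \ref{sec:not} and \ref{sec:setting} fix the notation and the model, and Section \ref{sec:prelim} collects standard facts. Section \ref{sec:main} states the results, Section \ref{sec:num} compares them numerically with earlier work, and Section \ref{sec:concl} concludes. The proofs are in the Appendix.

\section{Notations}\label{sec:not}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, $[a:b]=\{a,\dots,b\}$ and $x^+=\max\{x,0\}$.
\item $\ell=L-1$, $\nu=N/M$ and $\gamma=\nu-L$.
\item $p=LM/N=L/\nu$ is the memory accessible to a user, as a fraction of the library.
\item $|J|$ is the length of a real interval $J$.
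\end{itemize}

\section{Setting}\label{sec:setting}
An $(N,K,L)$ system, with $2\le L\le K$, has $N$ independent files $W_1,\dots,W_N$, each uniform on $\mathbb F_q^B$. A scheme may choose the finite field $\mathbb F_q$ and the file length $B$. Entropies are in $q$-ary units. User $k$ reads caches $k,\dots,k+\ell$, with indices taken modulo $K$.

In the placement phase, cache $j$ stores a function $Z_j$ of the library, of length at most $MB$. In the delivery phase, the users announce a demand $\mathbf d\in[N]^K$ and the server broadcasts a function $X_{\mathbf d}$ of the library, of length at most $RB$. User $k$ must recover $W_{d_k}$ exactly from $X_{\mathbf d}$ and its caches. The infimum of the achievable rates $R$ is $R^*$. Rate zero is achievable at $M=N/L$ \cite{HKD}, so we assume $\nu\ge L$.

A placement is \emph{linear} if each $Z_j$ is a linear function of the library. We write $\Rlin$ for the infimum of $R$ over schemes with linear placement and arbitrary delivery and decoding. Uncoded placement is linear, so a lower bound on $\Rlin$ also applies to it.

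\section{Preliminaries}\label{sec:prelim}
Our scheme uses the weighted form of Hall's theorem \cite{Hall}, which follows from the usual form by clearing denominators.

\begin{lemma}\label{lem:hall}
In a finite bipartite graph, let the left vertices have nonnegative rational weights and the right vertices nonnegative rational capacities. Suppose that the weight of each set of left vertices is at most the capacity of its neighborhood. Then the weights can be split into rational parts and sent along the edges without exceeding any capacity.
\end{lemma}

We identify a subspace $A$ of linear forms on the library with the random variable listing their values. Thus $H(A)=\dim A$, and files and linear caches are subspaces.

\begin{lemma}\label{lem:ent}
Let $X$ and $Y$ be functions of the library.
\begin{enumerate}
\item[(a)] For subspaces $A$ and $A'$, $H(X|A)+H(X|A')\ge H(X|A+A')+H(X|A\cap A')$.
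\item[(b)] If $Y$ determines the caches of user $k$, then $H(X_{\mathbf d}|Y)=H(W_{d_k}|Y)+H(X_{\mathbf d}|Y,W_{d_k})$.
\item[(c)] $\frac1N\sum_n H(W_n|Y)\ge B-H(Y)/N$.
\end{enumerate}
\end{lemma}

For (a), the pair $(X,A\cap A')$ is a function of both $(X,A)$ and $(X,A')$. Hence $H(X,A)+H(X,A')\ge H(X,A+A')+H(X,A\cap A')$, and we subtract the dimension formula. Part (b) is the chain rule together with decodability, and (c) is subadditivity.

\section{Main Results}\label{sec:main}
For $\nu\ge L$, define
\begin{equation}\label{eq:rlb}
\Rlb(\nu)=\nu-\tfrac12-\sqrt{\ell(2\nu-L)+\tfrac14}.
\end{equation}
This convex curve has the parametrization
\begin{equation}\label{eq:param}
R_h=\frac{h(h+1)}{2\ell},\qquad \nu_h=L+h+R_h,\qquad h\ge0.
\end{equation}
Indeed, at $\nu=\nu_h$ the square root equals $\ell+h+\frac12$, so $\Rlb(\nu_h)=R_h$. Put $\nu^*=\nu_{2\ell-1}=5L-6$. Let $\Rub$ be the piecewise linear function of $\nu$ with corner points
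\begin{equation}\label{eq:corners}
(\nu_h,R_h),\ \ h\in[0:2\ell-1],\qquad\text{and}\qquad \big(2^r\nu^*,\ 2^r\nu^*-(r+3)\ell\big),\ \ r=1,2,\dots
\end{equation}
The second formula at $r=0$ gives the last point of the first family.

\begin{theorem}\label{thm:ub}
For every $(N,K,L)$ system and every $M\in[N/K,N/L]$,
\[
R^*\le\Rlin\le\Rub(N/M).
\]
\end{theorem}

The caches hold shares of an MDS code. We first solve an auxiliary problem in which the server has a private link of rate $R/\nu$ to each cache, as in networks with caching relays \cite{ZY}. We then show that one broadcast of rate $R$ can replace all $K$ links, however large $K$ is. This step is a form of interference alignment, in the spirit of the repair of MDS codes \cite{CJMRS}, and we obtain it from the product rule for derivatives. The proof is in Appendix \ref{app:ub}.

\begin{example}
Let $L=2$, $M=N/4$ and $K\ge4$. Let $\xi_1,\dots,\xi_K$ be row vectors of four indeterminates each, and let $\KK$ be the field of rational functions in them over $\mathbb F_2$. Regard the files as vectors in $\KK^4$. (The proof converts this to a finite field.) Cache $j$ stores $\xi_jW_n$ for every $n$. Let $\partial_k$ be the derivation of $\KK$ with
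\[
\partial_k\xi_k=\xi_{k-1},\qquad \partial_k\xi_{k+1}=\xi_{k+2},\qquad \partial_k\xi_j=0\ \text{ for all other } j.
\]
The server sends $X=\sum_k\partial_kW_{d_k}$, which has the size of one file. By the product rule,
\[
\sum_k\partial_k(\xi_jW_{d_k})-\xi_jX=\xi_{j-1}W_{d_j}+\xi_{j+1}W_{d_{j-1}}.
\]
Any user of cache $j$ can compute the left side. Taking $j=k$ and $j=k+1$ and removing cached terms, user $k$ obtains $\xi_{k-1}W_{d_k}$ and $\xi_{k+2}W_{d_k}$. It now has four independent shares of its file. The rate is $1$ for every $K$, whereas \eqref{eq:wwcc} tends to $3/2$.
\end{example}

The next theorem is the lower bound.

\begin{theorem}\label{thm:lb}
Fix $L\ge2$ and $\nu\ge L$, and let $M=N/\nu$. As $\min\{N,K\}\to\infty$,
\[
\Rlin\ge\max\{\Rlb(\nu),\ \gamma/L\}-o(1).
\]
\end{theorem}

As in \cite{YMA2}, we let users decode one after another. The broadcast still has some entropy when a group of consecutive users has finished, and the main work is to bound this remainder from below. We split the library into layers according to how heavily the broadcast depends on them, and use a different number of users in each layer. The proof is in Appendix \ref{app:lb}.

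\subsection{Exact transmission rate}
Together, the two theorems give the following characterization, proved in Appendix \ref{app:cor}.

\begin{corollary}\label{cor:exact}
Fix $L\ge2$ and $\nu=N/M\ge L$, and let $\min\{N,K\}\to\infty$.
\begin{enumerate}
\item[(a)] If $\nu=\nu_h$ with $h\in[2L-3]$, then $\Rlin\to\dfrac{h(h+1)}{2(L-1)}$.
\item[(b)] If $\nu\le5L-6$, then $\Rlb(\nu)-o(1)\le\Rlin\le\Rlb(\nu)+\dfrac1{8L}$.
\item[(c)] For every $\nu$, $\frac78\Rub(\nu)-o(1)\le\Rlin\le\Rub(\nu)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Fix $p\in(1/5,1)$, and let $L\to\infty$ after $N$ and $K$. By (b), the optimal rate is asymptotic to
\[
\frac NM\Big(1-\sqrt{p(2-p)}\Big).
\]
The rate \eqref{eq:wwcc} equals $\frac{t}{t+1}\cdot\frac{\gamma(\gamma+1)}{\nu}$, which is asymptotic to $\frac NM(1-p)^2$. So the placement of \cite{RK1,CWLZC,RK2}, even with its best delivery, loses a factor $1+\sqrt{p(2-p)}$. This factor lies between $8/5$ and $2$.
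\end{remark}

\subsection{Comparison with unrestricted schemes}
Our scheme is also close to optimal in finite systems when nonlinear placement is allowed. The proof is in Appendix \ref{app:gap}.

\begin{theorem}\label{thm:gap}
Let $M>1$ and $L<\nu\le\min\{K,5L-6\}$. Then
\[
\frac{\Rub(\nu)}{R^*}\le\frac{M}{M-1}\,\Gamma,\qquad\text{where}\quad
\Gamma=\min\bigg\{\frac1p,\ 1+\frac{(\Rub(\nu)+\frac12)^2}{\gamma(\gamma+1)}\bigg\}\le\frac32 .
\]
If $L\ge K/2$, the condition on $\nu$ covers all $M\in[N/K,N/L)$. On this range, $\Gamma\le8-4\sqrt3+o(1)$ uniformly as $L\to\infty$, and $8-4\sqrt3<1.072$.
\end{theorem}

\section{Numerical Results}\label{sec:num}
Table \ref{tab} evaluates the bounds as $N,K\to\infty$. The column HKD is the limit $\gamma$ of the rate in \cite{HKD,CWLZC}, and WWCC is the limit of \eqref{eq:wwcc}. The rate of \cite{RK2} lies between these two.

\begin{table}[h]
\centering
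\caption{Limiting rates. Only the last row has $N/M>5L-6$.}\label{tab}
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$L$ & $N/M$ & HKD & WWCC & $\Rub$ & $\Rlb$\\ \hline
3 & 6.5 & 3.5 & 2.42 & 1.5 & 1.5\\
3 & 9 & 6 & 4.67 & 3 & 3\\
10 & 24 & 14 & 8.75 & 5 & 5\\
10 & 44 & 34 & 27.05 & 17 & 17\\
100 & 125 & 25 & 5.2 & 2.639 & 2.638\\
10 & 88 & 78 & 70.02 & 52 & 48.84\\ \hline
\end{tabular}
\end{table}

For a finite example, take $K=200$, $L=100$ and $M=N/125$. Memory sharing between \eqref{eq:wwcc} at $t=1$ and the zero-rate point gives rate $10.1$. Our rate is $2.64$, and \eqref{eq:simple} below shows that every scheme needs at least $2.6(1-1/M)$. At $M=N/K$ itself, \eqref{eq:wwcc} is smaller than our rate.

\section{Conclusions}\label{sec:concl}
We characterized the optimal rate of large MACC systems under linear placement for $M\ge N/(5L-6)$, exactly at the corner points and within $1/(8L)$ between them. We do not know whether $\Rub$ is optimal for smaller caches, whether nonlinear placement can beat $\Rlb$ in large systems, or how the optimal rate depends on a finite $K$. Our scheme also needs a file length exponential in $K$, and reducing it is an open problem.

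\appendix

\subsection{Proof of Theorem \ref{thm:ub}}\label{app:ub}
The \emph{degree} of an integer interval $[a:b]$ is $b-a$. A \emph{profile} is a finitely supported sequence $(\alpha_i)_{i\ge1}$ of nonnegative rationals. It gives weight $\alpha_i$ to every interval of degree $i$. A \emph{window} $\Omega$ is a set of $\ell$ consecutive integers, which we think of as users. A \emph{slot} of user $k\in\Omega$ is a pair $(k,j)$ with $j\in\mathbb Z\setminus\{k\}$, and its \emph{offset} is $|j-k|$. An interval can use this slot if it contains both $k$ and $j$.

A profile is \emph{$\gamma$-feasible} if the weights of the intervals meeting $\Omega$ can be split into rational parts and assigned to slots they can use, so that
\begin{itemize}
\item each slot receives at most $1$, and
\item the slots of each user in $\Omega$ receive exactly $\gamma$ in total.
\end{itemize}
The next two lemmas are proved in Appendices \ref{app:profile} and \ref{app:relay}.

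\begin{lemma}\label{lem:profile}
For every rational $\nu\ge L$, there is a $\gamma$-feasible profile with $\gamma-\sum_i\alpha_i=\Rub(\nu)$.
\end{lemma}

\begin{lemma}\label{lem:relay}
Let $\nu\le K$, let $(\alpha_i)$ be $\gamma$-feasible, and put $R=\gamma-\sum_i\alpha_i$. Let $c$ be a common denominator of the parts in the assignment, and put $f=c\nu$. Let $\KK$ be an infinite field, and let $\Xi_1,\dots,\Xi_K\in\KK^{c\times f}$ be such that any $f$ of their $Kc$ rows are independent. Then there are linear functions $Y_1,\dots,Y_K\in\KK^{cR}$ of $v_1,\dots,v_K\in\KK^f$ such that each $v_k$ is a linear function of
\[
\big\{Y_j,\ \Xi_jv_1,\dots,\Xi_jv_K\ :\ j\in[k:k+\ell]\big\}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ub}]
We may assume that $\nu$ is rational, since $\Rub$ is continuous and an irrational $\nu<K$ can be approached from above. Take the profile of Lemma \ref{lem:profile}, and let $R,c,f$ be as in Lemma \ref{lem:relay}. Let the entries of $\Xi_1,\dots,\Xi_K$ be independent indeterminates, and let $\KK$ be the field of rational functions in them over $\mathbb F_2$. For now, a file consists of $c$ columns in $\KK^f$. Cache $j$ stores $\Xi_jv$ for every column $v$ of every file, which is a fraction $c/f=M/N$ of the library.

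Apply Lemma \ref{lem:relay} to the first columns of the requested files, then to their second columns, and so on. It remains to convey $c\cdot cR$ linear forms of the library to the users of each cache. Divide these into $cR$ batches of $c$ forms. In one batch, the users of cache $j$ need $\sum_iG_{j,i}v_i$, where $v_i$ runs over all columns of the library and $G_{j,i}\in\KK^{c\times f}$.

For each $i$, let $\partial_i$ be the derivation of $\KK$ such that $\partial_i\Xi_j=G_{j,i}$ for all $j$, applied entrywise. It is the combination of the partial derivatives with the entries of $G_{1,i},\dots,G_{K,i}$ as coefficients. The server sends $X=\sum_i\partial_iv_i\in\KK^f$. For every $j$, the product rule gives
\[
\sum_iG_{j,i}v_i=\sum_i\partial_i(\Xi_jv_i)-\Xi_jX,
\]
and the users of cache $j$ can compute the right side. The $cR$ batches take $cRf$ symbols and a file has $cf$ symbols, so the rate is $R$.

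Finally, let $\KK_0\subset\KK$ be the field of rational functions in the squares of the indeterminates. The dimension of $\KK$ over $\KK_0$ is $2^{Kcf}$. In characteristic two every derivation vanishes on $\KK_0$, so all the maps above are $\KK_0$-linear. The scheme is thus a finite list of matrices over $\KK_0$, and its correctness for all demands is a finite list of matrix identities. Substitute elements of a large finite field of characteristic two for the squared indeterminates, so that no denominator vanishes. The identities are preserved. This gives a linear scheme over a finite field with the same memory and rate.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:lb}}\label{app:lb}
We derive a family of inequalities and then add them with suitable weights. To describe the weights, define for $s,\lambda\ge0$
\[
\kappa_n(s,\lambda)=\begin{cases}s+\lambda,& n\in[\ell],\\ (s-i+1)^++\lambda\min\{1,(s-i+1)^+\},& n=\ell+i,\ i\ge1.\end{cases}
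\]
This function is linear in $s$ between consecutive integers. A \emph{certificate} for a number $\rho$ consists of $\bar\lambda>0$ and a nonincreasing function $\sigma:[0,\bar\lambda]\to(0,\infty)$, such that $w(\lambda)=(\bar\lambda-\lambda)/\sigma(\lambda)$ is nonincreasing and
\begin{equation}\label{eq:cert}
\sum_n w(x_n)\,\kappa_n(\sigma(x_n),x_n)\le\nu(\bar\lambda-\rho)
\end{equation}
for every finite nondecreasing sequence $x_1\le x_2\le\cdots$ in $[0,\bar\lambda]$. The next lemma is proved in Appendix \ref{app:cert}.

\begin{lemma}\label{lem:cert}
There is a certificate for $\max\{\Rlb(\nu),\gamma/L\}$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lb}]
Fix a certificate for $\rho$ and a scheme of rate $R$ with linear placement. We show that $R\ge\rho-o(1)$. Fix an integer $J\ge1$, and put $\delta=\bar\lambda/J$, $\lambda_j=j\delta$ and $S=\lceil\sigma(0)\rceil$. All $o(1)$ terms are for fixed $J$ and are uniform over schemes. For a subspace $A$, write $\|A\|=\dim A/(NB)$.

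\emph{Step 1: Revealing some demands.} Let $\mathbf d$ be uniform on $[N]^K$. Independently of it, choose $D=\lfloor\sqrt K\rfloor$ groups of $S$ consecutive users at independent uniform positions. A \emph{history} $\eta$ records the positions of some of the groups and the demands of some of their users. Put
\[
g_\eta(A)=\tfrac1B\,\EE\big[H(X_{\mathbf d}|A)\,\big|\,\eta\big],\qquad
\Phi_\eta(\lambda)=\min_A\big\{g_\eta(A)+\lambda\|A\|\big\}.
\]
Here the entropy is computed for fixed $\mathbf d$ and $A$, and is then averaged over $\mathbf d$. By Lemma \ref{lem:ent}(a), $g_\eta$ is submodular on subspaces. Taking $A$ to be the whole space shows that $0\le\Phi_\eta(\lambda)\le\lambda$. Revealing more cannot increase $\EE\Phi_\eta(\lambda)$, because an average of minima is at most the minimum of the averages.

We use a pigeonhole argument over successive conditionings, as in \cite{RT}. When the groups are revealed one by one, $\sum_{j=0}^J\EE\Phi_\eta(\lambda_j)$ drops by at most $(J+1)\bar\lambda$ in total. So some group causes a drop of at most $(J+1)\bar\lambda/D$. From now on, $\eta$ is the history before that group. Number the users of that group $1,\dots,S$ and their caches $1,\dots,\ell+S$. Let $\eta^i$ consist of $\eta$, the position of the group, and $d_1,\dots,d_i$. Then
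\begin{equation}\label{eq:stable}
\EE\Phi_{\eta^i}(\lambda_j)\ge\EE\Phi_\eta(\lambda_j)-o(1),\qquad i\in[0:S],\ j\in[0:J].
\end{equation}

\emph{Step 2: Layers.} Choose minimizers $E_0\supseteq E_1\supseteq\dots\supseteq E_J$ for $\Phi_\eta(\lambda_0),\dots,\Phi_\eta(\lambda_J)$, depending only on $\eta$, with $E_0$ the whole space. This is a subspace version of the principal partition \cite{Fuj}. To see that they can be nested, let $A$ be a minimizer at $\lambda_{j+1}$. Submodularity and the minimality of $E_j$ give
\[
g_\eta(A\cap E_j)-g_\eta(A)\le g_\eta(E_j)-g_\eta(A+E_j)\le\lambda_j\big(\|A\|-\|A\cap E_j\|\big),
\]
so $A\cap E_j$ is also a minimizer at $\lambda_{j+1}$. For $n\le\ell+S$, define
\begin{align*}
q_{n,j}&=1-\EE\|E_j+Z_1+\dots+Z_n\|, & \varphi_j&=q_{0,j+1}-q_{0,j},\\
m_{n,j}&=q_{n-1,j}-q_{n,j}, & \mu_{n,j}&=m_{n,j+1}-m_{n,j}.
\end{align*}
Thus $\varphi_j$ is the size of layer $j$, and $m_{n,j}$ is what cache $n$ adds to $E_j$ and the earlier caches. We have $q_{n,0}=m_{n,0}=0$ and $m_{n,j}\le1/\nu$. A cache adds more to a smaller subspace, so $m_{n,j}$ is nondecreasing in $j$. It is nonincreasing in $n$: omit $Z_1$ and shift the group by one, which is allowed because its position is uniform and independent of $E_j$.

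Let $G_j=\EE g_\eta(E_j)$, so that $G_0=0$. The minimality of $E_j$ and of $E_{j+1}$ gives
\begin{equation}\label{eq:slopes}
\lambda_j\varphi_j\le G_{j+1}-G_j\le(\lambda_j+\delta)\varphi_j .
\end{equation}
Comparing $E_J$ with the zero subspace, we get
\begin{equation}\label{eq:rate}
R\ge\EE g_\eta(0)\ge G_J+\bar\lambda(1-q_{0,J})\ge\bar\lambda-\sum_{j<J}(\bar\lambda-\lambda_j)\varphi_j .
\end{equation}

\emph{Step 3: Two recursions.} Put
\[
A_{i,j}=E_j+Z_1+\dots+Z_{\ell+i}+W_{d_1}+\dots+W_{d_i},\qquad V_{i,j}=\EE g_{\eta^i}(A_{i,j}).
\]
Then $V_{i,j}\ge0$ and $V_{0,j}\le G_j$. The files contribute at most $S/N=o(1)$ to $\|A_{i,j}\|$. We claim that
\begin{align}
V_{i-1,j}&\ge V_{i,j}+q_{\ell+i,j}-o(1),\label{eq:H}\\
V_{i,j+1}&\ge V_{i,j}+\lambda_j(q_{\ell+i,j+1}-q_{\ell+i,j})-o(1).\label{eq:V}
\end{align}

For \eqref{eq:H}, let $Y=A_{i-1,j}+Z_{\ell+i}$. This subspace is determined by $\eta^{i-1}$ and contains the caches of user $i$. By Lemma \ref{lem:ent}(b),
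\[
H(X_{\mathbf d}|A_{i-1,j})\ge H(X_{\mathbf d}|Y)=H(W_{d_i}|Y)+H(X_{\mathbf d}|A_{i,j}).
\]
User $i$ belongs to an earlier group with probability at most $DS/K=o(1)$. Otherwise $d_i$ is uniform given $\eta^{i-1}$, and Lemma \ref{lem:ent}(c) bounds the mean of the first term from below by $B(1-\|Y\|)$. This proves \eqref{eq:H}.

For \eqref{eq:V}, write $g=g_{\eta^i}$ and $A=A_{i,j+1}$, so that $A+E_j=A_{i,j}$. Submodularity gives $g(A)-g(A_{i,j})\ge g(A\cap E_j)-g(E_j)$. Since $E_j$ depends only on $\eta$, \eqref{eq:stable} gives
\[
\EE\big[g(A\cap E_j)+\lambda_j\|A\cap E_j\|\big]\ge\EE\Phi_\eta(\lambda_j)-o(1)=\EE\big[g(E_j)+\lambda_j\|E_j\|\big]-o(1).
\]
Now \eqref{eq:V} follows from $\|E_j\|-\|A\cap E_j\|=\|A_{i,j}\|-\|A\|$.

\emph{Step 4: Summing along a path.} Take integers $S\ge s_0\ge\dots\ge s_{J-1}\ge0$ and $j_0\in[J]$. Start from $V_{0,j_0}$. For $j=j_0-1,\dots,0$ in turn, apply \eqref{eq:H} until the first index is $s_j$, and then apply \eqref{eq:V} to lower the second index to $j$. User $i$ is processed at level $j'+1$, where $j'$ is the largest $j<j_0$ with $s_j\ge i$. Its gain $q_{\ell+i,j'+1}$ is the sum over $j\le j'$ of the increments
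\[
q_{\ell+i,j+1}-q_{\ell+i,j}=\varphi_j-\sum_{n\le\ell+i}\mu_{n,j}.
\]
Collecting the terms of each layer, we obtain
\[
G_{j_0}\ge\sum_{j<j_0}\Big[(s_j+\lambda_j)\varphi_j-\sum_n\kappa_n(s_j,\lambda_j)\mu_{n,j}\Big]-o(1).
\]
By \eqref{eq:slopes} and $\sum_j\varphi_j\le1$, this implies
\begin{equation}\label{eq:path}
\sum_{j<j_0}\Big[s_j\varphi_j-\sum_n\kappa_n(s_j,\lambda_j)\mu_{n,j}\Big]\le\delta+o(1).
\end{equation}
Choose $s_j=\lfloor\sigma(\lambda_j)+u\rfloor$ and average over $u\in[0,1)$. This shows that \eqref{eq:path} also holds with $s_j=\sigma(\lambda_j)$. Multiply it by $w(\lambda_{j_0-1})-w(\lambda_{j_0})\ge0$ and sum over $j_0$. Since $w(\lambda_J)=0$,
\begin{equation}\label{eq:weighted}
\sum_{j<J}(\bar\lambda-\lambda_j)\varphi_j\le\sum_{j<J}\sum_n w(\lambda_j)\kappa_n(\sigma(\lambda_j),\lambda_j)\,\mu_{n,j}+w(0)\delta+o(1).
\end{equation}

\emph{Step 5: Applying the certificate.} Fix $y\in(0,1/\nu]$. The indices $n$ with $m_{n,J}\ge y$ form an initial segment. For each of them put $x_n(y)=\lambda_j$, where $j$ is the unique index with $m_{n,j}<y\le m_{n,j+1}$. By the monotonicity in Step 2, $x_n(y)$ is nondecreasing in $n$. The set of $y$ with $x_n(y)=\lambda_j$ has length $\mu_{n,j}$. So the double sum in \eqref{eq:weighted} is the integral over $y$ of the left side of \eqref{eq:cert}, and it is at most $\bar\lambda-\rho$. With \eqref{eq:rate}, this gives $R\ge\rho-w(0)\delta-o(1)$. Since $J$ is arbitrary, the theorem follows.
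\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:gap}}\label{app:gap}
For real $h\ge0$ and $s$, \eqref{eq:param} gives
\begin{equation}\label{eq:ident}
s(\nu_h-\ell)-\tfrac12s(s+1)-(\ell+s)R_h=\tfrac12(s-h)(h+1-s).
\end{equation}
The right side vanishes at $h=s-1$ and $h=s$. Hence, for $s\in[2\ell-1]$ and $\nu\in[\nu_{s-1},\nu_s]$,
\begin{equation}\label{eq:segment}
(\ell+s)\Rub(\nu)=s(\nu-\ell)-\tfrac12s(s+1)=\sum_{i=1}^s(\gamma+1-i).
\end{equation}

Let $\Psi=\sum_{i\ge1}(\gamma+1-i)^+$, so that $\Psi\ge\gamma(\gamma+1)/2$. We use the successive decoding argument of \cite{YMA2}. For an arbitrary scheme and uniform demands, apply Lemma \ref{lem:ent}(b),(c) to users $i=1,\dots,\lceil\gamma\rceil$ with $Y=(Z_1,\dots,Z_{\ell+i},W_{d_1},\dots,W_{d_{i-1}})$. This gives
\begin{equation}\label{eq:simple}
R^*\ge\sum_{i=1}^{\lceil\gamma\rceil}\Big(\frac{\gamma+1-i}{\nu}-\frac{i-1}{N}\Big)\ge\Big(1-\frac1M\Big)\frac\Psi\nu ,
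\end{equation}
because $\sum_i(i-1)=\sum_i(\lceil\gamma\rceil-i)\le\Psi$.

Write $R=\Rub(\nu)$. By \eqref{eq:segment}, $LR\le\Psi$, so $\nu R/\Psi\le1/p$. With $x=\gamma-s$ we have $\nu=\ell+s+x+1$, and \eqref{eq:segment} also gives
\[
2\nu R=\gamma(\gamma+1)+(x+1)(2R-x)\le\gamma(\gamma+1)+(R+\tfrac12)^2 .
\]
Thus $\nu R/\Psi\le\Gamma$, which proves the bound on $R/R^*$.

On $[L,\nu^*]$ the function $\Rub$ is convex and vanishes at $L$. So $R/\gamma$ is nondecreasing in $\nu$, and it is at most its value $1/2$ at $\nu^*$. If $\gamma\ge1$, then $\Gamma\le1+(\gamma+1)/(4\gamma)\le3/2$. If $\gamma\le1$, then $\Gamma\le1/p\le3/2$.

Finally, let $L\ge K/2$, so that $\nu\le2L\le\nu^*$. If $\gamma\le\sqrt L$, then $1/p=1+o(1)$. Otherwise $(R+\frac12)/\gamma\le\Rub(2L)/L+o(1)$. By \eqref{eq:ident} and \eqref{eq:segment}, $\Rub(2L)=\Rlb(2L)+o(1)$, and $\Rlb(2L)/L\to2-\sqrt3$. Since $1+(2-\sqrt3)^2=8-4\sqrt3$, the last claim follows. \hfill\IEEEQED

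\subsection{Proof of Corollary \ref{cor:exact}}\label{app:cor}
Let $\nu=\nu_h$ with $h\in[s-1,s]$ real and $s\in[2\ell-1]$. By \eqref{eq:ident} and \eqref{eq:segment},
\begin{equation}\label{eq:add}
0\le\Rub(\nu)-\Rlb(\nu)=\frac{(s-h)(h+1-s)}{2(\ell+s)}\le\frac1{8L}.
\end{equation}
With Theorems \ref{thm:ub} and \ref{thm:lb}, this proves (a) and (b).

We turn to (c). If $s=1$, then $\Rub=\gamma/L$, which meets Theorem \ref{thm:lb}. If $s\ge2$, then $\Rlb\ge R_1=1/\ell$, and \eqref{eq:add} gives $\Rub\le\frac98\Rlb$.

Now let $\nu=z\nu^*$ with $z\ge1$. Then $\nu-\Rub=\ell(3+\theta(z))$, where $\theta$ is the linear interpolation of $\log_2z$ between powers of two. The number $e=\nu-\Rlb$ satisfies
\[
e(e-1)=\ell(2\nu-L)=\ell^2(10z-1)-\ell(2z+1).
\]
Since $2z+1\ge\sqrt{10z-1}$ for $z\ge1$, we get $e\le\ell\sqrt{10z-1}$. Also $\nu\ge4\ell z$. Therefore
\[
8\Rlb-7\Rub\ge\ell\big(4z+21+7\theta(z)-8\sqrt{10z-1}\big).
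\]
On $[1,2]$, $[2,4]$, $[4,8]$ and $[8,\infty)$, the quantity $4z+21+7\theta(z)$ is at least $az+b$ with $(a,b)=(11,14)$, $(7.5,21)$, $(5.75,28)$ and $(4,42)$, respectively. In each case $\frac a{10}(b+\frac a{10})\ge16$. The inequality of arithmetic and geometric means then gives
\[
az+b=\tfrac a{10}(10z-1)+\big(b+\tfrac a{10}\big)\ge8\sqrt{10z-1},
\]
so $8\Rlb\ge7\Rub$. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:profile}}\label{app:profile}
Rational convex combinations of profiles and of their assignments preserve feasibility, and both $\gamma$ and $\sum_i\alpha_i$ combine linearly. So it suffices to treat the corner points \eqref{eq:corners}. Take $\Omega=[\ell]$. It meets $\ell+i$ intervals of degree $i$.

\emph{The first family.} For $h=0$ use the zero profile. For $h\in[2\ell-1]$, let $\alpha_i=1$ for $i\le h$ and $\alpha_i=0$ otherwise. The intervals meeting $\Omega$ have total weight $\ell(h+R_h)$. It therefore suffices to give all users the same load, with at most $1$ on each slot.

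Suppose first that $\ell-1\le h\le2\ell-1$. Call a slot $(k,j)$ \emph{inner} if $j\in\Omega$. There are $\ell(\ell-1)$ inner slots.
\begin{itemize}
\item An interval with exactly one endpoint $k$ in $\Omega$ uses the slot formed by $k$ and its other endpoint. User $k$ receives $(h-\ell+k)+(h-k+1)$ in this way, which does not depend on $k$.
\item An interval with both endpoints $k,j$ in $\Omega$ puts $\frac12$ on each of $(k,j)$ and $(j,k)$. Every inner slot receives $\frac12$.
\item The other intervals contain $\Omega$. There are $\frac12(h-\ell)(h-\ell+1)\le\frac12\ell(\ell-1)$ of them, and we spread them evenly over the inner slots.
\end{itemize}
This assignment is valid, and it uses only offsets up to $h$.

Now suppose that $h<\ell-1$. Cut $\Omega$ into $\lceil\ell/(h+1)\rceil$ blocks of consecutive users, with sizes as equal as possible. Each size $b$ satisfies $b-1\le h\le2b-1$. For a given block, assign the intervals meeting it as above, with $b$ in place of $\ell$. Every other interval meeting $\Omega$ lies on one side of the block. Assign it to the slot $(k,j)$, where $k$ is its endpoint nearer to the block and $j$ is the other endpoint. Users outside the block receive $h$, and users inside it receive $h+h(h+1)/(2b)$. Averaging these assignments with weights $b/\ell$ gives every user $h+R_h$.

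\emph{The second family.} Call an assignment \emph{packed} if each slot of offset $i$ receives exactly $|(i-1,i]\cap(0,\gamma/2]|$. At $\nu^*$ we have $\gamma=2h$, so the assignment above is packed, and $L+\sum_i\alpha_i=3\ell$. We show that a packed assignment at $\nu\ge\nu^*$ extends to one at $2\nu$, with $\sum_i\alpha_i$ larger by $\ell$. This gives the remaining corner points by induction.

Put $y=(\nu-L)/2\ge2\ell-1$, $\bar e=(\ell-1)/2$ and $z=2y-\bar e$. Then $z\ge y$ and $z+\ell=(2\nu-L)/2$. Add the profile
\[
\alpha'_i=|(i-1,i]\cap(z,z+\ell]|,
\]
whose sum is $\ell$. The new weight meeting $\Omega$ is $\sum_i\alpha_i'(\ell+i)=\ell(\ell+z+L/2)=\ell\nu$. This is exactly the additional capacity of a packed assignment at $2\nu$, so it suffices to fit the new weight into that capacity.

A new interval has degree more than $z$, so at most one of its endpoints lies in $\Omega$. If one does, we use the slot formed by the two endpoints. This fills the part $(z,z+\ell]$ of the offsets. The other new intervals have the form $[1-a:\ell+b]$ with $a,b\ge1$, and they must fit into the part $(y,z]$.

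We check the condition of Lemma \ref{lem:hall}. The slots available to a set of such intervals depend only on its largest $a$ and its largest $b$. So we may take all such intervals inside $[1-a:\ell+b]$. Put $\psi(x)=\sum_{e=0}^{\ell-1}(x+e)^+$. The available capacity is
\[
\psi(a-y)-\psi(a-z)+\psi(b-y)-\psi(b-z).
\]
The new weight inside $x+\ell$ consecutive integers is $\sum_i\alpha'_i(x+\ell-i)^+=\psi(x-z)$. Removing the intervals inside $[1-a:\ell]$ or $[1:\ell+b]$ leaves weight
\[
\psi(a+b-z)-\psi(a-z)-\psi(b-z).
\]
It remains to show that $\psi(a+b-z)\le\psi(a-y)+\psi(b-y)$. With $v=a+b-2y+2\bar e$,
\[
\psi(a+b-z)=\sum_e\big(v+(e-\bar e)\big)^+\le\sum_e\big(v+2(e-\bar e)\big)^+\le\psi(a-y)+\psi(b-y).
\]
For the first inequality, pair $e$ with $\ell-1-e$ and note that $(v+x)^++(v-x)^+$ is nondecreasing in $|x|$. The second holds because $v+2(e-\bar e)=(a-y+e)+(b-y+e)$. \hfill\IEEEQED

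\subsection{Proof of Lemma \ref{lem:relay}}\label{app:relay}
We work on $\mathbb Z$ and fold onto the ring at the end. Extend $\Xi_j$ with period $K$, and let $C_j$ be its row space. The users of cache $j$ form the set $T_j=[j-\ell:j]$. For an interval $I$ of users, let $U_I$ be the sum of the $C_j$ with $T_j\cap I\ne\emptyset$. Choose matrices $P_k\in\KK^{c\gamma\times f}$, with period $K$, whose rows span a complement of $U_{\{k\}}$. It suffices for user $k$ to learn $P_kv_k$.

A \emph{word} is a finitely supported sequence $u=(u_k)_{k\in\mathbb Z}$ with $u_k\in\KK^{c\gamma}$. A \emph{check} on an interval $I$ is a linear form
\begin{equation}\label{eq:check}
\zeta(u)=\sum_{k\in I}\zeta_ku_k\qquad\text{with }\ \zeta_kP_k\in U_I\ \text{ for all }k\in I .
\end{equation}
We say that the check meets a set if $I$ does.

\emph{Step 1: Choosing the checks.} We place $c\alpha_i$ checks on each interval of degree $i$, with period $K$, so that the following holds.
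\begin{itemize}
\item[(P)] For every window $\Omega$, any prescribed values of the checks meeting $\Omega$ are attained by a word supported on $\Omega$.
\end{itemize}
By feasibility, exactly $c\gamma\ell$ checks meet $\Omega$. So (P) asks that a square matrix with blocks $\zeta_k$, $k\in\Omega$, be invertible. Each block ranges over the linear space defined in \eqref{eq:check}. The blocks can be chosen independently, since no two users in $\Omega$ are congruent modulo $K$. We show that the determinant is not identically zero.

The assignment sends each check meeting $\Omega$ to a slot, with at most $c$ checks per slot and exactly $c\gamma$ per user. Fix $k$, and order the checks in slots $(k,j)$ with $j>k$ by increasing offset. The $x$th one has offset at least $\lceil x/c\rceil$, so its space $U_I$ contains the $x$th row in the list $\Xi_{k+\ell+1},\Xi_{k+\ell+2},\dots$. Choose $\zeta_k$ so that $\zeta_kP_k$ equals this row modulo $U_{\{k\}}$, and set the other blocks of the check in $\Omega$ to zero. Treat the slots with $j<k$ in the same way, using the rows of $\Xi_{k-1},\Xi_{k-2},\dots$ in reverse order.

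The rows chosen for user $k$, together with the $cL$ rows of its own caches, are $f$ cyclically consecutive rows among the $Kc\ge f$ rows. They are therefore independent, and the matrix is block diagonal and invertible. There are $K$ windows up to translation by the period, and $\KK$ is infinite. Hence one choice of checks makes all the determinants nonzero.

\emph{Step 2: Short generators.} Property (P) also holds with $T_j$ in place of $\Omega$. Indeed, first set the values of the checks meeting $[j-\ell:j-1]$. Then use the window $[j-\ell+1:j]$ to set the remaining values without changing the earlier ones.

Let $\mathcal S$ be the space of words on which all checks vanish, and let $\mathcal S_j$ consist of those supported on $T_j$. Then
\[
\dim\mathcal S_j=c\gamma L-\sum_ic\alpha_i(L+i)=cR .
\]
Moreover $\mathcal S=\sum_j\mathcal S_j$, by a shortening argument familiar from convolutional codes \cite{For}. Let $u\in\mathcal S$ be supported on $[a:b]$ with $b>a+\ell$. Keep the entry $u_a$, and use (P) to choose entries on $[a+1:a+\ell]$ so that all checks meeting this window vanish. Any other check that involves position $a$ ends there, so it vanishes because it vanishes on $u$. The resulting word lies in $\mathcal S_{a+\ell}$, and subtracting it from $u$ shortens the support.

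\emph{Step 3: The messages.} For $i\in[K]$, let $u^i$ be the word with $P_iv_i$ at position $i$ and zeros elsewhere. By \eqref{eq:check}, for every check $\zeta$ we can write
\[
\zeta(u^i)=\sum_{j:\ \zeta\text{ meets }T_j}a_{\zeta,i,j}\,\Xi_jv_i ,
\]
with row vectors $a_{\zeta,i,j}$ that do not depend on $v_i$. We take them to be zero if $\zeta$ does not meet $\{i\}$. By Step 2, there is a word $t^{i,j}$ supported on $T_j$, linear in $\Xi_jv_i$, with $\zeta(t^{i,j})=a_{\zeta,i,j}\Xi_jv_i$ for every check meeting $T_j$. We take $t^{i,j}=0$ when all these coefficients vanish, which is the case for all but finitely many $j$. Then $u^i-\sum_jt^{i,j}\in\mathcal S$, so
\[
u^i=\sum_j\big(t^{i,j}+y^{i,j}\big)\qquad\text{with }y^{i,j}\in\mathcal S_j\text{ linear in }v_i .
\]
Sum over $i\in[K]$. Add the entries at positions that are congruent modulo $K$, and group the terms by $j$ modulo $K$. This gives an identity on the ring,
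\[
(P_kv_k)_{k\in[K]}=\sum_{j\in[K]}\big(t^j+y^j\big),
\]
where $t^j$ and $y^j$ are supported on the users of cache $j$. The term $t^j$ is a linear function of $\Xi_jv_1,\dots,\Xi_jv_K$. By periodicity, $y^j$ lies in the folded image of $\mathcal S_j$, so it is described by $cR$ coordinates $Y_j$. Position $k$ of the identity involves only $j\in[k:k+\ell]$. Hence user $k$ obtains $P_kv_k$, and with it $v_k$. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:cert}}\label{app:cert}
For $\rho=\gamma/L$, take $\sigma\equiv1$ and $\bar\lambda=2\nu/L-1$. The terms of \eqref{eq:cert} with $n>L$ vanish. The others equal $(\bar\lambda-x_n)(1+x_n)\le(\nu/L)^2$. Their sum is at most $\nu^2/L=\nu(\bar\lambda-\rho)$.

For $\nu\le\nu_1$ we have $\Rlb\le\Rub=\gamma/L$ by \eqref{eq:add}. So it remains to treat $\nu=\nu_h$ and $\rho=R_h$ with real $h\ge1$. Put
\[
s=h+\tfrac12,\qquad a=\ell+s,\qquad \beta=\frac1\nu\Big(\ell-\frac{s}{2\rho}\Big),\qquad \bar\lambda=\rho+\frac{\nu s}{a},\qquad \sigma(\lambda)=s-\beta(\lambda-\rho).
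\]
By \eqref{eq:param},
\begin{equation}\label{eq:rel}
\nu=a+\rho+\tfrac12,\qquad 2\ell\rho=s^2-\tfrac14 .
\end{equation}
Since $h\ge1$, we have $0\le\beta\nu<a$. Hence $\sigma$ is nonincreasing and $\sigma(\bar\lambda)=s(1-\beta\nu/a)>0$. With $y=\bar\lambda-\lambda$ we have $w=y/(\sigma(\bar\lambda)+\beta y)$, so $w$ is concave and decreasing in $\lambda$. Also
\[
w(\rho)=\frac\nu a,\qquad w'(\rho)=-\frac1a\Big(1+\frac1{2\rho}\Big).
\]
Define $P(\lambda)=w(\lambda)(\lambda+\sigma(\lambda))=\lambda w(\lambda)+\bar\lambda-\lambda$, put $b=P(\rho)$, and define
\[
Q(\lambda)=b\,\sigma(\lambda)-\tfrac12(\bar\lambda-\lambda)(\sigma(\lambda)-1)+\tfrac18w(\lambda).
\]
Both functions are concave on $[0,\bar\lambda]$, since $P''=2w'+\lambda w''$ and $Q''=-\beta+w''/8$. By \eqref{eq:rel},
\begin{align*}
aP'(\rho)&=\nu-\rho-\tfrac12-a=0,\\
aQ'(\rho)&=-\Big(\ell-\frac s{2\rho}\Big)\Big(\rho+\frac s2\Big)+\frac{a(s-1)}2-\frac18\Big(1+\frac1{2\rho}\Big)
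=\frac12\Big(1+\frac1{2\rho}\Big)\Big(s^2-\frac14-2\ell\rho\Big)=0 .
\end{align*}
So both are maximized at $\rho$. In particular $Q(\rho)\ge Q(\bar\lambda)>0$. Using \eqref{eq:rel} again,
\begin{equation}\label{eq:total}
\ell b+Q(\rho)=\frac\nu a\Big(a(\rho+s)-\frac{s(s-1)}2+\frac18\Big)=\frac{\nu^2s}{a}=\nu(\bar\lambda-\rho).
\end{equation}

Each term of \eqref{eq:cert} with $n\le\ell$ equals $P(x_n)\le b$. By \eqref{eq:total}, it suffices to bound the sum of the other terms by $Q(\rho)$. If they all vanish, we are done. Otherwise let $\ell+i^*$ be the last index with a nonzero term. Put $x=x_{\ell+i^*}$ and $w^*=w(x)$, and write $\sigma^*=\sigma(x)=k+\theta$ with $k$ an integer and $\theta\in[0,1)$. Then $i^*\le k+1$.

For $i\le\min\{i^*,k\}$ we have $x_{\ell+i}\le x$, and so $\sigma(x_{\ell+i})\ge i$. The term with index $\ell+i$ is then
\[
P(x_{\ell+i})-(i-1)w(x_{\ell+i})\le b-(i-1)w^* .
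\]
If $i^*=k+1$, the last term is $\theta w^*(1+x)\le\theta\big(b-(\sigma^*-1)w^*\big)$. Since $b\ge w^*\sigma^*$, all these upper bounds are nonnegative, and we may include those with $i>i^*$. The sum is therefore at most
\[
b\sigma^*-w^*\Big(\frac{k(k-1)}2+\theta(\sigma^*-1)\Big)
=b\sigma^*-\frac{w^*}{2}\big(\sigma^*(\sigma^*-1)-\theta(1-\theta)\big)\le Q(x)\le Q(\rho).
\]
This proves \eqref{eq:cert}. \hfill\IEEEQED

\end{document}
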